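# Zeros of the Wigner distribution for rectangular and Hermite windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gröchenig, Jaming and Malinnikova conjectured that $W(f,\mathbf 1_{(0,1)})$ has a zero for every $f\in L^2(\mathbb R)$, and proved this for a special family of step functions. We disprove the conjecture with two explicit functions: one is positive, and the other lies in every $L^p$. We then extend their theorem to all functions that are locally of bounded variation and locally bounded away from zero. Finally, we show that every Hermite window of positive order does force a zero, and we prove the degree-two case of their conjecture on finite Hermite expansions.

## 1. Introduction

For $f,g\in L^2(\mathbb R)$ let
$$V_gf(x,\xi)=\int f(t)\overline{g(t-x)}e^{-2\pi i\xi t}\,dt .$$
The cross-Wigner distribution is $W(f,g)(x,\xi)=2e^{4\pi ix\xi}V_{\check g}f(2x,2\xi)$, where $\check g(t)=g(-t)$. Hence the statements below on the existence of zeros apply equally to $W$. Write $\chi=\mathbf 1_{(0,1)}$, and let $h_0,h_1,\dots$ be the Hermite functions.

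### Previous results

Gröchenig, Jaming and Malinnikova [GJM] constructed non-Gaussian pairs for which $V_gf$ has no zeros. They also asked which windows force a zero.

**The rectangular window** [GJM, Theorem 7.3]. Let $f$ be a bounded positive step function with jumps on $\mathbb Z\cup(\alpha+\mathbb Z)$, where $\alpha$ is irrational. If its values are strictly monotone, then $V_\chi f$ has no zeros. If $f\in L^p$ with $p<\infty$, then $V_\chi f$ has a zero. This was their evidence for:

> **Conjecture R** [GJM, §1(v)]. $V_\chi f$ has a zero for every $f\in L^2(\mathbb R)$.

**Finite Hermite expansions** [GJM, Propositions 6.2, 6.4, 6.5]. If $g$ is a finite Hermite expansion and $V_gf$ has no zeros, then $f$ is a polynomial times a generalized Gaussian. If $f$ and $g$ are both finite Hermite expansions, then $V_gf$ has a zero when their degrees differ or both equal one.

> **Conjecture H** [GJM, §1(iv)]. If $f,g$ are finite Hermite expansions, not both multiples of $h_0$, then $V_gf$ has a zero.

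Later work treats nodal sets of $W(f,f)$ [ACDP] and zeros of Hermite spectrograms of white noise [AS, BMPN]. As far as I know, the results above remained the best on both conjectures.

### New results

**Theorem 1 (Conjecture R is false).**

(a) Let $f_1(t)=|t|^{-1/3}e^{-|t|}\in L^1\cap L^2$. Then $V_\chi f_1$ has no zeros. More generally, $V_gf_1$ has no zeros whenever $g=e^{h}\mathbf 1_I\in L^2$, where $I$ is an interval of positive length and $h$ is real and $1$-Lipschitz.

(b) Let $f_2(t)=|t|^{i/2}e^{-10|t|}$, which lies in $L^p$ for all $0<p\le\infty$. There are constants $c,C>0$ such that
$$c\,\frac{e^{-10|x|}}{1+|\xi|}\le |V_\chi f_2(x,\xi)|\le C\,\frac{e^{-10|x|}}{1+|\xi|}\qquad\text{for all }(x,\xi)\in\mathbb R^2 .$$

**Theorem 2.** Let $f:\mathbb R\to\mathbb C$ have bounded variation, and be bounded away from zero, on every compact interval. Suppose that $f\in L^p$ for some $p<\infty$, or that $f(t)\to0$ as $|t|\to\infty$. Then $V_\chi f$ has a zero.

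This contains the $L^p$ part of [GJM, Theorem 7.3]. It allows complex values, arbitrary jump sets and singular continuous parts. The decay hypothesis cannot be dropped, by the monotone examples of [GJM]. Neither can bounded variation: $f_2$ satisfies the other hypotheses, and its variation diverges only logarithmically, at one point.

**Theorem 3.**

(a) For every $m\ge1$ and every $f\in L^2(\mathbb R)$, the function $V_{h_m}f$ has a zero. In fact it vanishes at every local maximum of $\sum_{k<m}|V_{h_k}f|^2$.

(b) Conjecture H holds whenever $f$ or $g$ has degree at most two.

For $m=1$, the link with local maxima in (a) is known; see [BMPN, §4.2]. I do not settle Conjecture H in general, nor whether Conjecture R has a continuous counterexample.

In Sections 2–4 we use the kernel $e^{-i\xi t}$, which only rescales $\xi$.

## 2. Proof of Theorem 1(a)

We need the classical inequality
$$C(u):=\int_0^u t^{-1/3}\cos t\,dt>0\qquad(u>0). \tag{1}$$
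It holds because $1/3$ exceeds the Littlewood–Salem–Izumi constant $0.308\ldots$ [Z, Ch. V]. Here is a direct check.

The function $C$ is positive near $0$. Its local minima are at $3\pi/2+2\pi k$, and its values there increase with $k$. For $X=3\pi/2$,
$$X^{-2/3}C(X)=\sum_{k\ge0}\frac{(-1)^kX^{2k}}{(2k)!\,(2k+2/3)}>1.5-4.164+4.402-2.282+0.695-0.140>0,$$
since the terms decrease in modulus from $k=2$ on. This proves (1).

Fix $x$ and put $\varphi(t)=f_1(t)g(t-x)\in L^1$. Since $\varphi\ge0$ and $\int\varphi>0$, it suffices to show that $\int\varphi(t)e^{-i\xi t}dt\ne0$ for $\xi>0$.

Suppose first that $0$ is not an interior point of $I+x$. After a reflection we may assume that $I+x$ has a left endpoint $a\ge0$. Then $\varphi(a+t)$ is nonincreasing for $t>0$, and strictly decreasing where it is positive. Pairing $t$ with $t+\pi/\xi$ gives
$$\int_0^\infty\varphi(a+t)\sin\xi t\,dt>0 ,$$
so the Fourier integral is nonzero.

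Suppose now that $0$ is an interior point. The function $w(t)=e^{-t}\big(g(t-x)+g(-t-x)\big)$ is bounded and nonincreasing on $(0,\infty)$, and tends to $0$. Hence $w(t)=\nu((t,\infty))$ almost everywhere, for a nonzero positive measure $\nu$ on $(0,\infty)$. By Fubini's theorem and (1),
$$\operatorname{Re}\int\varphi(t)e^{-i\xi t}dt=\int_0^\infty w(t)t^{-1/3}\cos\xi t\,dt=\xi^{-2/3}\int C(\xi u)\,d\nu(u)>0.\qquad\square$$

## 3. Proof of Theorem 1(b)

Let $f_0(t)=|t|^{i/2}e^{-|t|}$. Since $f_2(t)=10^{-i/2}f_0(10t)$, it suffices to prove that for every interval $I$ of length $10$ and every real $\xi$,
$$\frac1{60}\le e^{\operatorname{dist}(0,I)}\sqrt{1+\xi^2}\;\Big|\int_If_0(t)e^{-i\xi t}dt\Big|\le9. \tag{2}$$

Put $s=1+i/2$. For $u\ge0$ and $|\theta|<\pi/2$ define
$$T(u,\theta)=\int_u^\infty t^{i/2}\exp(-te^{i\theta})\,dt,\qquad Y(u,\theta)=T(0,-\theta)+T(0,\theta)-T(u,\theta).$$

**Lemma 4.** We have $\frac15e^{-u\cos\theta}\le|T(u,\theta)|\le2.2\,e^{-u\cos\theta}$. Moreover, $|T|\le1$ if $\theta\le0$, and $|T|\le1.385\,e^{-1.8\cos\theta}$ if $u\ge1.8$.

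*Proof.* Rotating the ray of integration gives
$$|T|=e^{-u\cos\theta}|J|,\qquad J=\int_0^\infty(u+re^{-i\theta})^{i/2}e^{-r}dr=\int_0^\infty m(r)e^{i\phi(r)}e^{-r}dr,$$
where
$$m(r)=e^{-\frac12\arg(u+re^{-i\theta})},\qquad \phi(r)=\tfrac12\log|u+re^{-i\theta}|.$$
The weight $m$ lies between $m_-=\min(1,e^{\theta/2})$ and $m_+=\max(1,e^{\theta/2})$. Thus $|J|\le e^{\pi/4}<2.2$, and $|J|\le1$ for $\theta\le0$. Also $m(r)\le e^{r/(2u)}$, so $|J|\le18/13<1.385$ for $u\ge1.8$.

For the lower bound, note that
$$2r\phi'(r)=\frac{r^2+ur\cos\theta}{r^2+2ur\cos\theta+u^2}\in[0,1].$$
So $\phi$ is a $\frac12$-Lipschitz function of $\log r$. Under the probability measure $e^{-r}dr$, the variance of $\log r$ is $\pi^2/6$. Hence the variance of $\phi$ is at most $\pi^2/24$. Let $\phi_0$ be the mean of $\phi$. Using $\cos y\ge1-y^2/2$, we get
$$|J|\ge\operatorname{Re}(e^{-i\phi_0}J)\ge m_--\frac{\pi^2}{48}m_+\ge e^{-\pi/4}-\frac{\pi^2}{48}>\frac15.\qquad\square$$

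**Lemma 5.** We have $|Y(u,\theta)|\ge1/30$.

*Proof.* We use $|\Gamma(s)|^2=\frac{\pi/2}{\sinh(\pi/2)}>0.825^2$. With $\gamma$ denoting Euler's constant, the product formula gives
$$\beta:=-\arg\Gamma(s)=\frac\gamma2-\sum_{k\ge1}\Big(\frac1{2k}-\arctan\frac1{2k}\Big).$$
The sum lies between $0$ and $\zeta(3)/24$, so $0.238<\beta<0.289$.

Put $c=\cos\theta$ and $\delta=\pi/2-|\theta|$. Since $T(0,\theta)=\Gamma(s)e^{-is\theta}$,
$$|Y|\ge S-|T(u,\theta)|,\qquad S:=|2\Gamma(s)\cos s\theta|\ge1.65\sqrt{c^2+\sinh^2(\theta/2)} .$$
We claim that $S>1.1$. This is clear if $\delta\ge\pi/4$. If $\delta\le\pi/4$, then $c=\sin\delta\ge0.9\,\delta$, and the claim follows from the Cauchy–Schwarz estimate
$$\frac\pi2\le\frac c{0.9}+|\theta|\le2.3\sqrt{c^2+\theta^2/4}.$$

*Case 1: $\theta\le0$, or else $u\ge1.8$ and $c\ge1/5$.* Since $e^{-0.36}<0.7$, Lemma 4 gives $|T|\le1$. Thus $|Y|>0.1$.

*Case 2: $\theta>0$, $u\ge1.8$ and $c<1/5$.* Here
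$$\sinh\frac\theta2\ge\sinh\frac\pi4-\frac\delta2\cosh\frac\pi4\ge0.868-0.74c,$$
so $S\ge1.43-2c$. By convexity, $e^{-1.8c}\le1-1.5c$ on $[0,1/5]$, so $|T|\le1.385-2c$. Thus $|Y|\ge0.045$.

*Case 3: $\theta>0$ and $u\le1.8$.* We have
$$\operatorname{Re}Y=|\Gamma(s)|e^{-\theta/2}\cos(\theta-\beta)+\int_0^ue^{-ct}\cos\big(\tfrac12\log t-t\sin\theta\big)\,dt .$$
The first term is at least $0.825\,e^{-\pi/4}\sin\beta>0.825\cdot0.455\cdot0.235>0.088$.

The concave function $\frac12\log t-t$ exceeds $-1.55$ at $t=0.05$ and at $t=1.8$. Therefore the phase in the integral lies in $(-\pi/2,\pi/2)$ for $0.05\le t\le1.8$, and the integral is at least $-0.05$. Thus $\operatorname{Re}Y>0.038$. $\square$

*Proof of (2).* Write $1+i\xi=\rho e^{i\theta}$, so that $\rho\cos\theta=1$. Since $f_0$ is even, we may assume that $I=[a,b]$ with either $a\ge0$ or $a\le-5<0<b$. In these two cases, $\rho^s\int_If_0(t)e^{-i\xi t}dt$ equals, respectively,
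$$T(\rho a,\theta)-T(\rho b,\theta)\qquad\text{and}\qquad Y(\rho b,\theta)-T(\rho|a|,-\theta).$$
The first expression has modulus at least $e^{-a}(\frac15-2.2e^{-10})$. The second has modulus at least $\frac1{30}-2.2e^{-5}>\frac1{60}$. The upper bound follows from Lemma 4. $\square$

## 4. Proof of Theorem 2

Assume, for a contradiction, that
$$F(x,\zeta)=\int_x^{x+1}f(t)e^{-i\zeta t}dt$$
has no zeros on $\mathbb R^2$. At high frequencies, $F$ is governed either by the endpoints of the window or by the jumps of $f$ inside it. We measure the set of positions $x$, in a suitable interval, where the jumps dominate. One count of complex zeros shows that this measure is less than $1$. A second count shows that it equals $1$.

### Set-up

We may take $f$ right-continuous. Split the measure $df$ into its atomic part $\mu_d$ and its continuous part $\mu_c$. Integration by parts gives
$$\Phi(x,\zeta):=i\zeta F(x,\zeta)=e^{-i\zeta x}u_x(\zeta)+v_x(\zeta)+r_x(\zeta),$$
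where
$$u_x(\zeta)=f(x)-f(x+1)e^{-i\zeta},\quad v_x(\zeta)=\int_{(x,x+1]}e^{-i\zeta t}d\mu_d,\quad r_x(\zeta)=\int_{(x,x+1]}e^{-i\zeta t}d\mu_c .$$
As functions of $x$, both $u_x$ and $v_x$ are right-continuous and have left limits, locally uniformly in $\zeta$.

For real $\eta$ put $d_x(\eta)=|u_x(\eta)|^2-|v_x(\eta)|^2$. This is a real-analytic, absolutely convergent exponential sum. The frequencies of $|v_x|^2$ lie in $(-1,1)$, so the coefficient of $e^{i\eta}$ in $d_x$ is $-f(x)\overline{f(x+1)}\ne0$. Hence $d_x$ has isolated zeros. The same holds for the left limit $d_{x-}$. In particular, the entire function
$$\Psi_x(z)=e^{-izx}u_x(z)+v_x(z)$$
is not identically zero.

Call $\eta$ *regular for $x$* if $d_x(\eta)d_{x-}(\eta)\neq0$ and $\Psi_x$ has no zero with real part $\eta$. All but countably many $\eta$ are regular for $x$.

Fix a continuous argument of $F$ on $\mathbb R^2$. For $\xi\neq0$, the function
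$$\Theta(x,\xi)=\arg F(x,\xi)+\tfrac\pi2\operatorname{sgn}\xi$$
is a continuous argument of $\Phi$.

### Good sequences

Let $E$ be a countable set containing $1$ and all jump points of $f$. Call a sequence $R_k$, tending to $+\infty$ or to $-\infty$, *$E$-good* if

- $e^{iR_kt}\to1$ for every $t\in E$, and
- $r_x(R_k+z)\to0$ locally uniformly in $(x,z)\in\mathbb R\times\mathbb C$.

For such a sequence, locally uniformly in $(x,z)$,
$$\Phi(x,R_k+z)=e^{-iR_kx}e^{-izx}u_x(z)+v_x(z)+o(1). \tag{3}$$

**Lemma 6.** There is a sequence $N_k\to+\infty$ such that $(N_k)$ and $(-N_k)$ are $E$-good, and so is $(N_{k(j)}+N_j)_j$ whenever $k(j)\ge N_j+j$.

*Proof.* Let $\omega_n(R)$ be the supremum of $|\int_Ie^{-i(R+z)t}d\mu_c|$ over intervals $I\subset[-n,n]$ and $|z|\le n$. Given $\varepsilon>0$, partition $[-n,n]$ into finitely many intervals $I_l$ of sufficiently small length and $|\mu_c|$-measure. Then
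$$\omega_n(R)\le\varepsilon+e^{n^2}\sum_l\Big|\int_{I_l}e^{-iRt}d\mu_c\Big| .$$
By Wiener's theorem, the Fourier transform of a finite continuous measure has mean square zero. So the average of $\omega_n$ over $[-X,X]$ tends to $0$ as $X\to\infty$.

On the other hand, by almost periodicity, the set of $R>0$ with $|e^{iRt}-1|<1/k$ for the first $k$ points $t$ of $E$ has positive lower density. Choose $N_k>k$ in this set with $\omega_k(\pm N_k)<1/k$. The last assertion follows from $\omega_j(N_{k(j)}+N_j)\le\omega_{k(j)}(N_{k(j)})$. $\square$

We say that a quantity *has a universal limit* if it converges to the same finite limit along all $E$-good sequences, of either sign.

### Step 1: horizontal increments

Suppose $d_x(\eta)\ne0$. Put $\epsilon=1$ if $d_x(\eta)>0$, and $\epsilon=0$ otherwise. By (3) there is $\delta>0$, independent of $E$ and of the good sequence, such that the following hold for all large $k$ and all $y\in[x,x+\delta)$.

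- The number $d_y(\eta)$ has the same sign as $d_x(\eta)$.
- If $\epsilon=1$, then $e^{i(R_k+\eta)y}\Phi(y,R_k+\eta)$ lies in a fixed closed disc about $u_x(\eta)$ that omits $0$.
- If $\epsilon=0$, then $\Phi(y,R_k+\eta)$ lies in a fixed closed disc about $v_x(\eta)$ that omits $0$.

Consequently
$$\Theta(y,R_k+\eta)-\Theta(x,R_k+\eta)+\epsilon R_k(y-x) \tag{4}$$
has a universal limit, provided $x,y\in E$. The same holds for $y\in(x-\delta,x)$, with $d_{x-},u_{x-},v_{x-}$ in place of $d_x,u_x,v_x$.

### Step 2: $d_x$ does not change sign

Suppose $d_x(\eta)>0>d_x(\eta')$. Take $y>x$ close to $x$, and take $E$ containing $x$ and $y$. Consider the rectangle with abscissae $x,y$ and heights $R_k+\eta,R_k+\eta'$. By (4), the increments of $\Theta$ along its horizontal sides differ by an unbounded amount.

The increments along its vertical sides are bounded. Indeed, $\Phi(x,R_k+\cdot)\to\Psi_x\not\equiv0$ locally uniformly. Take a disc containing $\eta$ and $\eta'$, with no zero of $\Psi_x$ on its boundary, and factor out the zeros in this disc. Their number is bounded, and each contributes at most $\pi$ to the increment. The remaining factors converge to a zero-free function. The same applies at $y$.

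This is impossible, because $\Theta$ is single-valued. So for each $x$, either $d_x\ge0$ everywhere or $d_x\le0$ everywhere. Put
$$\mathcal V=\{x:d_x\le0\},\qquad \ell(p,q)=|\mathcal V\cap[p,q]| .$$
By Step 1, $\mathcal V$ is locally a finite union of intervals.

### Step 3: vertical increments

*Let $x\in E$ and $d_x(\eta)d_x(\eta')\ne0$, and suppose $u_x$ has no zero on the segment $[\eta,\eta']$. Then $\Theta(x,R_k+\eta')-\Theta(x,R_k+\eta)$ has a universal limit.*

By (3) and right-continuity,
$$\Phi(x+\psi/R_k,\,R_k+z)\longrightarrow M(\psi,z):=e^{-i\psi}e^{-izx}u_x(z)+v_x(z), \tag{5}$$
uniformly for bounded $z$ and bounded $\psi$ with $\psi/R_k\ge0$.

For $z$ on the segment, $M$ can vanish only at the finitely many zeros of $d_x$. At each of these it vanishes for just one $\psi$ modulo $2\pi$. Choose $\psi_0\in(0,2\pi)$ avoiding these values. Put $\psi_*=\psi_0$ if $R_k\to+\infty$, and $\psi_*=\psi_0-2\pi$ otherwise.

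Increments of $\Theta$ do not depend on the path. So by (5), the increment in question converges to the increment of $\arg M$ along
$$(0,\eta)\to(\psi_*,\eta)\to(\psi_*,\eta')\to(0,\eta'),$$
a path on which $M\ne0$. By Step 2, the loops $M(\cdot,\eta)$ and $M(\cdot,\eta')$ have the same winding number. Hence both choices of $\psi_*$ give the same limit.

### Step 4: transport from $p$ to $q$

*For any $p<q$ there are a set $E\ni p,q$ and numbers $\eta_p,\eta_q$, regular for $p$ and $q$ respectively, such that*
$$\Theta(q,R_k+\eta_q)-\Theta(p,R_k+\eta_p)+R_k\big(q-p-\ell(p,q)\big) \tag{6}$$
*has a universal limit.*

Choose an argument $\alpha(x)$ of $f(x+1)/f(x)$ that is right-continuous, has left limits, and has jumps of size at most $\pi$. To obtain one, cut the line into a locally finite family of intervals on which the quotient stays in a narrow sector, and choose branches successively. The real zeros of $u_x$ lie in $\alpha(x)+2\pi\mathbb Z$.

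For each $x$, choose a regular $\eta_x$ such that $\eta_x-\alpha(x)$ and $\eta_x-\alpha(x-)$ both lie in $(0,2\pi)$. Choose an open interval $U_x\ni x$ on which Step 1 applies to $\eta_x$, on both sides of $x$, and on which $\eta_x-\alpha(y)\in(0,2\pi)$.

By compactness (Cousin's lemma), there are points $p=y_0<\dots<y_n=q$ and $x_j\in[y_{j-1},y_j]\subset U_{x_j}$. Include all these points in $E$.

Join $(p,R_k+\eta_p)$ to $(q,R_k+\eta_q)$ by a staircase that crosses $[y_{j-1},y_j]$ at height $R_k+\eta_{x_j}$. The two values of $\eta$ used at $y_j$ lie in $(\alpha(y_j),\alpha(y_j)+2\pi)$ and are not zeros of $d_{y_j}$. So Step 3 applies to each vertical piece. Step 1 applies to each horizontal piece, on either side of $x_j$. The parts with $\epsilon=1$ have total length $q-p-\ell(p,q)$. Summing the increments proves the assertion about (6).

### Step 5: counting complex zeros

Keep the notation of Step 4. Let $(R_k)$ and $(R_k')$ be $E$-good, with $T_k=R_k'-R_k\to+\infty$. Put $\sigma=1$ if the two sequences have opposite signs, and $\sigma=0$ otherwise. For $x\in\{p,q\}$ let
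$$\Delta_k(x)=\Theta(x,R'_k+\eta_x)-\Theta(x,R_k+\eta_x).$$
Let $n_k^\pm(x)$ count, with multiplicity, the zeros of $F(x,\cdot)$ with
$$R_k+\eta_x<\operatorname{Re}\zeta<R'_k+\eta_x,\qquad \pm\operatorname{Im}\zeta>0.$$

By dominated convergence, uniformly in $\operatorname{Re}\zeta$,
$$e^{i\zeta(x+1)}\Phi(x,\zeta)\to-f((x+1)-)\quad(\operatorname{Im}\zeta\to+\infty),$$
$$e^{i\zeta x}\Phi(x,\zeta)\to f(x)\quad(\operatorname{Im}\zeta\to-\infty).$$
Both limits are nonzero. Fix $H$ so that these two functions stay in discs omitting $0$ for $\operatorname{Im}\zeta\ge H$ and $\operatorname{Im}\zeta\le-H$ respectively.

Apply the argument principle to them on the upper and lower rectangles of height $H$ over $[R_k+\eta_x,R_k'+\eta_x]$. If $\sigma=1$, let the common side pass just below the simple zero $\zeta=0$ of $\Phi$. This detour contributes $+\pi$, matching the jump of $\Theta$.

The contributions of the two vertical sides cancel up to $o(1)$. Indeed, by (3) and the regularity of $\eta_x$, the function has the same zero-free limit on both. The outer horizontal side contributes $o(1)$, because the function stays in a disc omitting $0$ and has the same limit at both ends. Hence
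$$\Delta_k(x)+T_k(x+1)=2\pi\big(n_k^+(x)+\sigma\big)+o(1),\qquad \Delta_k(x)+T_kx=-2\pi n_k^-(x)+o(1).$$

Step 4 gives $\Delta_k(q)-\Delta_k(p)=-T_k(q-p-\ell(p,q))+o(1)$. Using the first identity at $p$ and the second at $q$, we obtain
$$\big(1-\ell(p,q)\big)T_k=2\pi\big(n_k^+(p)+n_k^-(q)+\sigma\big)+o(1). \tag{7}$$
Apply (7) to the sequences $-N_k$ and $N_k$ of Lemma 6. Then $\sigma=1$, so
$$\ell(p,q)<1\qquad\text{for all }p<q. \tag{8}$$

### Step 6: the contradiction

For almost every $x$, the nonzero sequence $f(x+j)$ tends to $0$ as $j\to\pm\infty$. Therefore both sets
$$\{t<0:|f(t+1)|>|f(t)|\},\qquad\{t>0:|f(t+1)|<|f(t)|\}$$
have infinite measure. By (8), $|\mathcal V|\le1$. Choose $p$ in the first set and $q$ in the second, both outside $\mathcal V$. Take $E$ from Step 4 and $N_k$ from Lemma 6.

**Claim.** For fixed $L>0$ and all large $k$, the strip $|\operatorname{Re}\zeta-N_k|\le L$ contains no zero of $F(p,\cdot)$ above the real axis and no zero of $F(q,\cdot)$ below it.

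To prove this, consider
$$G(z)=\frac{v_p(z)}{e^{-izp}u_p(z)}=\frac{e^{iz(p+1)}v_p(z)}{f(p)e^{iz}-f(p+1)} .$$
This function is bounded and holomorphic on the closed upper half-plane. Since $p\notin\mathcal V$, we have $|G|\le1$ on $\mathbb R$, with equality only at isolated points. Thus $|G|<1$ in the open upper half-plane.

Enlarge $L$ so that $|G(\pm L)|<1$, and let $K=[-L,L]+i[0,H]$. At $x=p$, the limit in (5) is
$$M(\psi,z)=e^{-izp}u_p(z)\big(e^{-i\psi}+G(z)\big).$$
It never vanishes on the top or the vertical sides of $K$. For a suitable $\psi_0\in(0,2\pi)$, the function $M(\psi_0,\cdot)$ has no zeros in $K$ at all.

For large $k$ and $0\le\psi\le\psi_0$, the function $z\mapsto\Phi(p+\psi/N_k,N_k+z)$ therefore has no zeros on those three sides. It has none on the bottom side, by our standing assumption on $F$. So its number of zeros in $K$ does not depend on $\psi$. This number is $0$ at $\psi_0$, hence also at $\psi=0$. There are no zeros above height $H$.

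For $q$, use the same argument with $e^{izq}v_q(z)/(f(q)-f(q+1)e^{-iz})$ in the lower half-plane. This proves the claim.

Now choose $k(j)\ge N_j+j$ so large that the claim holds with $L=N_j+|\eta_p|+|\eta_q|$. Apply (7) to the sequences $N_{k(j)}$ and $N_{k(j)}+N_j$. Both zero counts vanish and $\sigma=0$, so $(1-\ell(p,q))N_j\to0$. Thus $\ell(p,q)=1$, contradicting (8). $\square$

## 5. Proof of Theorem 3

Put $z=\sqrt\pi(x-i\xi)$, and normalize the Bargmann transform by $Bh_k=z^k/\sqrt{k!}$. We use the standard formula (see [GJM, §6])
$$V_{h_k}f(x,\xi)=\frac{e^{-\pi ix\xi-|z|^2/2}}{\sqrt{k!}}\,c_k(z),\qquad c_k=(\partial_z-\bar z)^kBf. \tag{9}$$

### Part (a)

We have $\partial_z(e^{-|z|^2}c_k)=e^{-|z|^2}c_{k+1}$ and $\partial_{\bar z}c_k=-kc_{k-1}$. Hence the derivative of
$$S_m=\sum_{k<m}|V_{h_k}f|^2=e^{-|z|^2}\sum_{k<m}\frac{|c_k|^2}{k!}$$
telescopes, and we find
$$\partial_zS_m=\frac{e^{-|z|^2}}{(m-1)!}\,c_m\overline{c_{m-1}},\qquad \partial_{\bar z}\partial_zS_m=\frac{e^{-|z|^2}}{(m-1)!}\big(|c_m|^2-m|c_{m-1}|^2\big).$$
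At a local maximum, $c_m\overline{c_{m-1}}=0$ and $|c_m|^2\le m|c_{m-1}|^2$. Together these force $c_m=0$. A maximum exists because $S_m$ is continuous, nonnegative and vanishes at infinity. $\square$

### Part (b)

By the results of [GJM] quoted in the introduction, we may assume that both degrees equal two. By (9), $V_gf$ is a zero-free factor times
$$P(z)Q(\bar z)-P'(z)Q'(\bar z)+2,$$
where $P,Q$ are monic quadratics. Complete the squares, then translate and rotate $z$. It remains to show that, for $a,b\in\mathbb C$ and $h\ge0$, the function $z\mapsto R(z,\bar z+2ih)$ has a zero, where
$$R(z,w)=(z^2-a)(w^2-b)-4zw+2 .$$

*The case $h=0$.* With $z^2=re^{it}$ and $r>0$, the equation reads
$$\varphi(r):=\frac{r^2-4r+2+ab}{r}=be^{it}+ae^{-it}.$$
Let $\kappa^2=ab$. The right side traces a possibly degenerate ellipse whose convex hull contains the segment $[-2\kappa,2\kappa]$. For $r_0=2+\sqrt{2+|\kappa|^2}$, the value $\varphi(r_0)=2\kappa\operatorname{Re}\kappa/r_0$ lies on this segment. Since $|\varphi(r)|\to\infty$ as $r\to\infty$, the curve $\varphi$ meets the ellipse.

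*The case $h>0$.* We reduce to $h=0$. The idea is suggested by the convexity theorem for imaginary projections in [JTW].

The polynomial $\Pi(x,y)=R(x+iy,x-iy)$ is even, and its top-degree part is $(x^2+y^2)^2$. Suppose that $R(z,\bar z+2ih)$ has no zeros. Then $\Pi(x,\cdot)$ has no real root when $\operatorname{Im}x=h$. By evenness it has none when $\operatorname{Im}x=-h$. By the form of its top-degree part, it also has none when $|\operatorname{Im}x|\le h$ and $|\operatorname{Re}x|\ge X$, for large $X$.

Let $K=[-X,X]+i[-h,h]$, and let $y_1(x),\dots,y_4(x)$ be the roots of $\Pi(x,\cdot)$. Off a finite set they are locally holomorphic. So the continuous function
$$\tau(x)=\sum_j\max\big(\operatorname{Im}y_j(x),0\big)$$
is subharmonic.

Near $\partial K$, the sum of the roots in the upper half-plane is single-valued and holomorphic, and $\tau$ is its imaginary part. The flux of $\nabla\tau$ through $\partial K$ is therefore zero. Hence $\tau$ is harmonic inside $K$. Off the finite exceptional set, each of its subharmonic summands must then be locally harmonic.

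By the case $h=0$, some root is real at an interior point of $K$. A local branch through this root is nonconstant, since there are no real roots on $\partial K$. By the open mapping theorem, applied to a Puiseux parametrization if necessary, the branch is also real at a nearby nonexceptional point. There $\max(\operatorname{Im}y_j,0)$ is harmonic and attains its minimum $0$, so it vanishes in a neighbourhood. This contradicts the openness of $y_j$. $\square$

## References

[ACDP] L. D. Abreu, U. Chabaud, N. C. Dias, J. N. Prata, *Inverse problems for the zeros of the Wigner function*, arXiv:2504.20324.

[AS] L. D. Abreu, T. Shirai, *Zero correlations and averaged fields of orthonormal Gaussian functions*, arXiv:2605.17296.

[BMPN] C. Bellourak, S. Meignen, K. Polisano, M. Nahon, *Zeros of the spectrogram of white noise with Hermite windows*, arXiv:2610.13531.

[GJM] K. Gröchenig, P. Jaming, E. Malinnikova, *Zeros of the Wigner distribution and the short-time Fourier transform*, Rev. Mat. Complut. 33 (2020); arXiv:1811.03937.

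[JTW] T. Jörgens, T. Theobald, T. de Wolff, *Imaginary projections of polynomials*, arXiv:1602.02008.

[Z] A. Zygmund, *Trigonometric Series*, Vol. I, 2nd ed., Cambridge University Press, 1959.
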